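\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bE}{\mathbf E}
\newcommand{\g}{\mathfrak g}
\newcommand{\git}{/\!\!/}
\newcommand{\Pt}{\Phi^{\rm top}}
\newcommand{\St}{\Psi^{\rm top}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Higgs}{Higgs}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
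\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{A map between moduli spaces of connections of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loray and Ram\'irez showed that the moduli space of rank 2 logarithmic connections on an elliptic curve, with two poles of equal exponents, is doubly covered by a moduli space on the five-punctured sphere. They trivialized it over an open set of generic bundles by means of a Lagrangian section. We extend these results to every rank $r$, for residues which are scalar up to a matrix of rank one. On the sphere, the structure group has to be extended by the outer automorphism of $\SL_r$. The pullback map on monodromy representations is then an isomorphism for odd $r$ and a ramified double cover for even $r$. For arbitrary exponents, we prove that the space of connections is a trivial affine bundle over the whole space of stable parabolic bundles, and we determine when it has a global Lagrangian section. Finally, we classify the dominant pullback maps to a twice-punctured elliptic curve, for all ramified coverings and all simple groups. They form three infinite series, of types $A$, $B$ and $C$.
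\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$, with involution $\iota$ and quotient $\pi\colon C\to\P^1$. Fix $t\neq0,1,\lambda,\infty$, and put $D=0+1+\lambda+\infty+t$ and $T=\pi^*(t)=t_1+t_2$. A connection on $(\P^1,D)$ with monodromy of order two at the branch points lifts to a connection on $(C,T)$. In rank 2 this gives a map $\Phi$ between moduli spaces which both have dimension four. Diarra and Loray \cite{DL} proved that it is dominant of degree two. Loray and Ram\'irez \cite{LR} then established the following, for exponents $\pm\nu$ at both poles with $2\nu\notin\Z$.
\begin{itemize}
\item The map $\Phi$ is the quotient by an involution. It is branched along the reducible connections, where the target has quadratic cone singularities \cite[Theorems 4.1 and 7.8]{LR}.
\item The moduli space of parabolic bundles on $(C,T)$ is $\P^1\times\P^1$, by \cite{FV}. Away from the strictly semistable curve and eight lines, the affine bundle of connections is trivial, and a Lagrangian section identifies it symplectically with the space of Higgs bundles \cite[Theorem 7.4]{LR}.
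\end{itemize}

The purpose of this paper is to prove such statements in every rank, and to find out how far they extend. The first guess fails: we shall see that for $r\ge3$ no pullback of ordinary $\SL_r$-connections dominates a moduli space on a twice-punctured elliptic curve. The reason is that $\SL_2$-connections are self-dual. The symmetry which survives in higher rank is
\[
\iota^*(E,\nabla)\cong(E,\nabla)^\vee .
\]

\subsection{Structure of the paper}

Sections~\ref{sec:general} and~\ref{sec:map} define the moduli spaces and the pullback map, and Section~\ref{sec:recap} lists the results we borrow. The main theorems are stated in Section~\ref{sec:main}. They are proved in Section~\ref{sec:mono} for representations, in Sections~\ref{sec:geom} and~\ref{sec:coord} for connections, and in Section~\ref{sec:other} for general coverings. Here is a summary.

We consider $\SL_r$-representations on $C\setminus T$ whose local monodromies satisfy $\rk(C_1-aI)\le1$ and $\rk(C_2-a^{-1}I)\le1$, where $a\in\C^*$ is arbitrary. For $r=2$ this just says that both have trace $a+a^{-1}$. The moduli space has dimension $4r-4$. Theorem~\ref{thm:cover} shows that all of its points come from the sphere, through a map of degree $\gcd(2,r)$. Its singularities are products of instanton moduli spaces (Theorem~\ref{thm:sing}).

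For connections we allow two independent exponents $\alpha_1,\alpha_2\in\C$, equal to $2\nu_1,2\nu_2$ in rank 2. Theorem~\ref{thm:con} trivializes the affine bundle of connections over \emph{all} stable parabolic bundles. A global Lagrangian section exists exactly when $\alpha_1+\alpha_2=1$, and otherwise it suffices to remove one hyperplane. In rank 2, the eight lines above are thus replaced by one line or none, which is optimal.

Theorem~\ref{thm:class} concerns an arbitrary covering $Y\to X$ and an arbitrary simple group. If $Y$ has positive genus, a pullback can dominate a moduli space of positive dimension only for a double cover of $\P^1$, and only when the genus and number of poles on $Y$ are $(2,0)$, $(1,2)$ or $(1,1)$. The first case requires $\mathfrak{sl}_2$. The second consists of our map and of one symplectic and one orthogonal series. For $(1,1)$ and for genus zero we bound the dimension, but we do not list the examples.

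\subsection{Related work}

The descent of $\SL_2$-representations under a hyperelliptic involution goes back to Goldman \cite[Theorem 10.2]{Go}, and pullbacks of rank 2 connections are classified from the isomonodromic point of view in \cite{DL}. Fassarella and Loray \cite{FL26} recently proved the analogue of the covering theorem of \cite{LR} for rank 2 Higgs bundles. Character varieties twisted by an outer automorphism are studied in \cite{BY,Shu}.

The linear algebra behind Theorem~\ref{thm:cover} adapts a classical fact: since $\mathrm{SU}(2)=\mathrm{USp}(1)$, the ADHM data of an $\mathrm{SU}(2)$-instanton can be taken symmetric (see \cite{BS,Ch}). The self-duality of an individual irreducible local system is also natural in the convolution formalism of \cite{KW}, where it is an object of dimension two.

For Theorem~\ref{thm:con} we pass to the stable bundle of degree one, on which a connection is determined by its residues. This is the setting of the elliptic Schlesinger system (see \cite{CLOZ}), and it is the method of \cite{FL20,FLM} in rank 2. In particular, for $r=2$ Proposition~\ref{prop:bun} is due to Fern\'andez Vargas \cite{FV}, and Proposition~\ref{prop:model} with generic exponents is due to Fassarella and Loray \cite{FL20}.

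\subsection{Notation}

Varieties are complex and reduced, and $\git$ denotes the affine GIT quotient. Points of a space of representations are represented by semisimple representations. The transpose of $M$ is $M^\top$. A \emph{pseudo-reflection} is an invertible matrix $M$ with $\rk(M-I)=1$, so transvections are included. A condition in square brackets stands for $1$ if it holds and for $0$ otherwise.

\section{Generalities on parabolic bundles and connections}\label{sec:general}

Fix $r\ge2$. A \emph{parabolic bundle} on $(C,T)$ will be a triple $(E,\ell,H)$, where $E$ has rank $r$ and trivial determinant, $\ell\subset E_{t_1}$ is a line and $H\subset E_{t_2}$ is a hyperplane. It is \emph{stable} if
\begin{equation}\label{eq:stab}
\deg F+\mu\,[\ell\subset F_{t_1}]-\mu\,[F_{t_2}\not\subset H]<0
\end{equation}
for all subbundles $0\ne F\subsetneq E$. This does not depend on the weight $\mu\in(0,1)$. Stable parabolic bundles have a smooth moduli space $\Bun^s(C,T)$ \cite{MS}.

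\begin{Definition}
Let $\alpha=(\alpha_1,\alpha_2)\in\C^2$. An \emph{$\alpha$-connection} on $(E,\ell,H)$ is a trace-free connection $\nabla\colon E\to E\otimes\Omega^1_C(T)$ such that $\Res_{t_1}\nabla+\frac{\alpha_1}rI$ has image in $\ell$, and $\Res_{t_2}\nabla-\frac{\alpha_2}rI$ vanishes on $H$. We write $\Con^s_\alpha(C,T)$ for the moduli space of $\alpha$-connections on stable parabolic bundles.
\end{Definition}

For $r=2$ these are the notions of \cite{LR}, with exponents $\pm\alpha_i/2$ at $t_i$. The forgetful map $\Con^s_\alpha(C,T)\to\Bun^s(C,T)$ is an affine bundle, modelled on the space of parabolic Higgs fields $\Higgs^s(C,T)=T^*\Bun^s(C,T)$.

A tangent vector to $\Con_\alpha^s(C,T)$ is represented by a variation $\eta$ of the flat connection on a fixed $C^\infty$ bundle with fixed $\ell$ and $H$. We take $\eta$ to be a meromorphic logarithmic form near $T$. The Atiyah--Bott symplectic form (see \cite{Bo,In}), whose normalizing constant plays no role here, is
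\begin{equation}\label{eq:AB}
\omega_C(\eta,\eta')=\frac1{2\pi i}\int_C\tr(\eta\wedge\eta').
\end{equation}

\section{The pullback map}\label{sec:map}

For $a\in\C^*$ let $\mathcal C_a=\{M\in\SL_r:\rk(M-aI)\le1\}$. Its non-scalar elements form one conjugacy class, of dimension $2r-2$. With the presentation of $\pi_1(C\setminus T)$ used in \cite{DL,LR}, put
\[
\Rep_a(C,T)=\{(A,B,C_1,C_2)\in\SL_r^2\times\mathcal C_a\times\mathcal C_{1/a}:\ AB=C_1BAC_2\}\git\SL_r .
\]
On the sphere we use the group $\SL_r\rtimes\langle\sigma\rangle$, where $\sigma^2=1$ and $\sigma M\sigma=(M^\top)^{-1}$. The conjugacy class of $\sigma$ is $\mathcal S=\{S\sigma: S=S^\top,\ \det S=1\}$. Put
\[
\Rep_a(\P^1,D)=\{M_0,M_1,M_\lambda,M_\infty\in\mathcal S,\ M_t\in\mathcal C_a:\ M_0M_1M_tM_\lambda M_\infty=I\}\git\SL_r .
\]
The pullback by $\pi$ of such a representation takes values in $\SL_r$ and is unramified over the four branch points. This defines $\Pt\colon\Rep_a(\P^1,D)\to\Rep_a(C,T)$. On generators \cite[Section 4]{LR},
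\begin{equation}\label{eq:Phi}
A=M_1M_tM_\lambda,\qquad B=M_\lambda M_\infty,\qquad C_1=M_t,\qquad C_2=M_\infty M_tM_\infty^{-1}.
\end{equation}
Conjugation by $\diag(-1,1,\dots,1)$ defines an involution $\St$ of $\Rep_a(\P^1,D)$. The trace form on $\mathfrak{sl}_r$ is invariant under $\sigma$, so the integral \eqref{eq:AB}, taken over $\P^1$, defines the symplectic form $\omega_{\P^1}$.

\begin{Remark}
For $r=2$, the element $\sigma$ acts as conjugation by $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $S\sigma\mapsto SJ$ identifies $\mathcal S$ with the traceless matrices of $\SL_2$. Taking $a=e^{2\pi i\nu}$, we recover the spaces, the map and the involution of \cite{LR}, up to the signs of $A$ and $B$.
\end{Remark}

\begin{Remark}\label{rem:pairing}
Conjugation by $M_\infty$ realizes the action of $\iota$ on $\pi_1(C\setminus T)$, based at the point over $\infty$. Hence, if $M_\infty=S\sigma$, the matrix $S^{-1}$ is the value at that point of a flat isomorphism $b\colon\iota^*E\to E^\vee$ of determinant one on $C\setminus T$. The five elements $M_i$ are determined by $(A,B,C_1,C_2)$ and $b$.
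\end{Remark}

\section{Recap of known results}\label{sec:recap}

\subsection{Deformations of representations}\label{sec:weil}

Let $\g$ be a simple Lie algebra, with adjoint group $G=\Aut(\g)^0$. For $\gamma\in\Aut(\g)$ let $\delta(\gamma)=\dim\g-\dim\g^\gamma$, the dimension of its $G$-conjugacy class. Let $X$ be a compact curve of genus $g_X$. Consider a representation $\rho$ in $\Aut(\g)$ of the fundamental group of $X$ minus a finite set, with local monodromies $\gamma_x$. Let $\Def(\rho)$ be the variety of representations which agree with $\rho$ modulo $G$ and whose local monodromies are $G$-conjugate to the $\gamma_x$.

If $\rho$ fixes no non-zero vector of $\g$, the relation of the fundamental group defines a submersion at $\rho$ \cite{We}. So $\Def(\rho)$ is smooth at $\rho$ of dimension $h_X+\dim\g$, where
\begin{equation}\label{eq:h}
h_X=(2g_X-2)\dim\g+\sum_x\delta(\gamma_x)
\end{equation}
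is the dimension of the moduli space. The same holds for irreducible representations in $\SL_r$.

\subsection{Matrices}\label{sec:matrices}

The $\mathrm O_r$-invariants of a tuple of symmetric matrices are generated by traces of words \cite{Pr}. Two matrices whose commutator has rank at most one have a common eigenvector \cite{Gu}.

Let $\cZ_r$ be the variety of solutions of the ADHM equation
\begin{equation}\label{eq:ADHM}
AB-BA=u_1v_1+u_2v_2,
\end{equation}
where $A,B$ are $r\times r$ matrices, the $u_i$ are columns and the $v_i$ are rows. Put $\cN_r=\cZ_r\git\GL_r$. Splitting off the traces of $A$ and $B$ gives $\cN_r=\C^2\times\cQ_r$. The cone $\cQ_r$ is the centered Uhlenbeck space of $\mathrm{SU}(2)$-instantons of charge $r$, and $\cQ_1=\{x_0^2=x_1x_2\}\subset\C^3$.

A solution is \emph{simple} if no proper $(A,B)$-invariant subspace contains both $u_i$, and no non-zero one is killed by both $v_i$. We use two theorems of Crawley-Boevey, for the quiver with two arrows $\infty\to0$, a loop at $0$, and dimension vector $(1,r)$.
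\begin{enumerate}
\item[(CB1)] If a simple solution exists, then $\cZ_r$ is irreducible and $\dim\cN_r=4r$ \cite[Theorem 1.2]{CB1}.
\item[(CB2)] Let $x\in\cN_r$ be the sum of a simple solution of size $r_0$ and of $s$ distinct solutions of size one with $u_i=v_i=0$, with multiplicities $m_1,\dots,m_s$. Then the analytic germ $(\cN_r,x)$ is isomorphic to that of $\C^{4r_0+2s}\times\prod_j\cQ_{m_j}$ at the origin \cite[Corollary 4.10 and the computation following it]{CB2}. The isomorphism comes from Luna's slice theorem, so it preserves stabilizers. Points of the same type as $x$ therefore correspond to $\C^{4r_0+2s}\times\{0\}$.
\end{enumerate}

\subsection{Vector bundles}\label{sec:atiyah}

By \cite{At}, a semistable bundle of degree zero on $C$ has a line subbundle of degree zero, and there is a unique stable bundle $\bE$ of rank $r$ with determinant $\cO_C(t_1)$. Its traceless endomorphisms satisfy $H^0(\mathrm{End}_0\bE)=H^1(\mathrm{End}_0\bE)=0$. By Suslin's cancellation theorem \cite{Su}, a stably trivial algebraic vector bundle of rank $n$ on a complex affine variety of dimension $n$ is trivial.

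\section{Statement of the main results}\label{sec:main}

\subsection{The map and its branch locus}

\begin{Theorem}\label{thm:cover}
For every $r\ge2$ and every $a\in\C^*$, the map $\Pt$ induces an isomorphism of varieties
\[
\Rep_a(\P^1,D)/\St\ \xrightarrow{\ \sim\ }\ \Rep_a(C,T).
\]
If $r$ is odd, $\Pt$ is an isomorphism. If $r$ is even, an irreducible representation has two preimages and a reducible one has a single preimage. The irreducible representations form a smooth dense open set of dimension $4r-4$, over which $(\Pt)^*\omega_C=2\omega_{\P^1}$.
\end{Theorem}

\begin{Theorem}\label{thm:sing}
Let $\rho\in\Rep_a(C,T)$ have non-scalar local monodromies, which is automatic if $a^r\ne1$. Then $\rho=\rho_0\oplus\chi_1^{\oplus m_1}\oplus\dots\oplus\chi_s^{\oplus m_s}$, where the $\chi_j$ are the distinct rank one summands with local monodromies $(a,a^{-1})$, and $\rho_0$ is irreducible of some rank $r_0\geq1$. Near $\rho$, the space $\Rep_a(C,T)$ is analytically isomorphic to a neighborhood of the origin in
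\[
\C^{4r_0+2s-4}\times\cQ_{m_1}\times\dots\times\cQ_{m_s}.
\]
In particular, $\rho$ is a singular point if and only if it is reducible.
\end{Theorem}

For $r=2$ the singular model is $\C^2\times\{x_0^2=x_1x_2\}$, as in \cite[Theorem 7.8]{LR}.

\subsection{The affine bundle of connections}

\begin{Theorem}\label{thm:con}
Let $r\ge2$. The space $\Bun^s(C,T)$ is the complement in $\P^{r-1}\times\P^{r-1}$ of an irreducible hypersurface $\Sigma$ of bidegree $(r,r)$. Let $\alpha\in\C^2$ be arbitrary and put $\kappa=1-\alpha_1-\alpha_2$.
\begin{enumerate}
\item The affine bundle of connections is algebraically trivial:
\[
\Con^s_\alpha(C,T)\cong\Bun^s(C,T)\times\C^{2r-2}.
\]
\item For every hyperplane $\Lambda\subset\P^{r-1}$, it has an algebraic Lagrangian section outside $\Lambda\times\P^{r-1}$. This section identifies it there symplectically with $\Higgs^s(C,T)$.
\item If $\kappa=0$, the section and the identification extend to all of $\Bun^s(C,T)$. If $\kappa\ne0$, there is no global holomorphic Lagrangian section, and no symplectic biholomorphism between $\Con^s_\alpha(C,T)$ and $\Higgs^s(C,T)$.
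\item The spaces $\Con^s_\alpha(C,T)$ and $\Con^s_{\alpha'}(C,T)$ are symplectically isomorphic, algebraically or analytically, if and only if $\kappa'=\pm\kappa$.
\item Let $r$ be even, $\alpha_1=\alpha_2\notin\Z$ and $a=e^{2\pi i\alpha_1/r}$. Under the Riemann--Hilbert map, $\Pt$ induces on $\Con^s_\alpha(C,T)$ the pullback of the double cover of $\P^{r-1}\times\P^{r-1}$ branched along $\Sigma$.
\end{enumerate}
\end{Theorem}

Darboux coordinates and the section are given explicitly in \eqref{eq:darboux} and \eqref{eq:section}.

\subsection{Other coverings and other groups}\label{sec:setup}

Let $\g$ be a simple Lie algebra of rank $k$, and let $Y\to X$ be any covering of compact connected curves, of degree $d\ge2$. Let $\rho$ be as in Section~\ref{sec:weil}. We assume that its pullback $\rho_Y$ takes values in $G$, fixes no non-zero vector of $\g$, and has $h_Y>0$. Let $n$ be the number of \emph{poles} of $\rho_Y$, that is, of points of $Y$ with non-trivial local monodromy. The pullback is \emph{dominant} if the component of $\Def(\rho)$ through $\rho$ dominates the component of $\Def(\rho_Y)$ through $\rho_Y$.

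A \emph{Chevalley involution} is an automorphism of $\g$ acting by $-1$ on a Cartan subalgebra. These form a single $G$-conjugacy class of involutions, which for $\mathfrak{sl}_r$ is that of $\sigma$.

\begin{Theorem}\label{thm:class}
Suppose that the pullback is dominant. If $g_Y=0$, then $h_Y\le2k$. If $g_Y\ge1$, then $X=\P^1$, $d=2$, and one of the following holds.
\begin{enumerate}
\item $(g_Y,n)=(2,0)$ and $\g=\mathfrak{sl}_2$.
\item $(g_Y,n)=(1,1)$ and $h_Y<4k$.
\item $(g_Y,n)=(1,2)$ and $h_Y=4k$. The local monodromies of $\rho$ at the four branch points are Chevalley involutions. The two poles lie over a fifth point, where the monodromy is conjugation by
\begin{enumerate}
\item[(A)] a pseudo-reflection of $\GL_{k+1}$, with $\g=\mathfrak{sl}_{k+1}$; or
\item[(B)] a reflection of $\mathrm O_{2k+1}$, with $\g=\mathfrak{so}_{2k+1}$; or
\item[(C)] a transvection of $\mathrm{Sp}_{2k}$, with $\g=\mathfrak{sp}_{2k}$.
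\end{enumerate}
\end{enumerate}
Conversely, each of {\rm(A)}, {\rm(B)} and {\rm(C)} gives a dominant pullback for every $k$ and every $(C,T)$.
\end{Theorem}

Case (A) is the map of Section~\ref{sec:map}: lift the four involutions to $\mathcal S$, and define $M_t$ by the relation. Since $\sigma$ is outer for $r\ge3$, its use cannot be avoided.

\section{The monodromy side}\label{sec:mono}

\subsection{Triples of matrices}

Let
\[
\cT_r=\{(A,B,P)\in\mathrm{Mat}_r(\C)^3:\ \rk(P-AB)\le1,\ \rk(P-BA)\le1\},
\]
and let $\cT_r^{\rm sym}$ be the subvariety of triples of symmetric matrices. There is a surjection $\cZ_r\to\cT_r$, given by $P=AB-u_1v_1=BA+u_2v_2$.

\begin{Proposition}\label{prop:sym}
The natural map $\cT_r^{\rm sym}\git\mathrm O_r\to\cT_r\git\GL_r$ is an isomorphism of irreducible varieties.
\end{Proposition}

\begin{proof}
The coordinate ring of the source is generated by traces of words, so the map is a closed embedding. As the target is reduced, it remains to see that the target is irreducible and the image is dense.

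Consider the open subset of $\cZ_r$ where $A$ has distinct eigenvalues $a_j$ and where, in an eigenbasis, none of the pairs $(u_{1j},u_{2j})$ and $(v_{1j},v_{2j})$ vanishes. Its points are simple. The diagonal of \eqref{eq:ADHM} reads $u_{1j}v_{1j}+u_{2j}v_{2j}=0$, that is,
\[
(v_{1j},v_{2j})=s_j(u_{2j},-u_{1j}),\qquad s_j\ne0 .
\]
The other equations merely determine the off-diagonal entries of $B$. So this open set is not empty. By (CB1), $\cZ_r$ is irreducible and the open set is dense.

Conjugating by $\diag(\sqrt{s_j})$, we get $v_1=u_2^\top$ and $v_2=-u_1^\top$. Then $AB-BA$, whose entries are $(a_i-a_j)B_{ij}$, is skew-symmetric. Hence $B$ is symmetric. Finally $P^\top=BA-u_2u_1^\top=BA+u_2v_2=P$.
\end{proof}

Call $\rk(P-AB)+\rk(P-BA)$ the \emph{defect} of a triple. It is additive in direct sums, and it is at most two on $\cT_r$.

\begin{Lemma}\label{lem:defect}
An irreducible triple in $\cT_r$ has defect two, unless it has size one and defect zero. Hence all irreducible summands of a semisimple triple, except at most one, have size one and defect zero.
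\end{Lemma}

\begin{proof}
If the defect is at most one, then $P\in\{AB,BA\}$ and $\rk(AB-BA)\le1$. So $A$, $B$ and $P$ have a common eigenvector. The size is therefore one, and $P=AB=BA$.
\end{proof}

\begin{Lemma}\label{lem:slice}
Let $V=V_0\oplus V_1$ be a semisimple triple, with $V_0$ irreducible of defect two. Lift it to $x\in\cZ_r$; the $u_i$ and $v_i$ are supported on $V_0$. Then the solution induced on $V_0$ is simple. Moreover, there is a function $\psi$ on $\cN_r$ with $\psi(x)\ne0$, of weight one for the action $(u_1,v_1)\mapsto(cu_1,c^{-1}v_1)$, such that $\{\psi=\psi(x)\}\to\cT_r\git\GL_r$ is a local isomorphism at $x$. In particular $\dim\cT_r\git\GL_r=4r-1$.
\end{Lemma}

\begin{proof}
An $(A,B)$-invariant subspace of $V_0$ which contains one $u_i$, or is killed by one $v_i$, is $P$-invariant. This gives simplicity, and shows that each $u_i$ generates $V_0$ under $A$ and $B$. So there are words $w,w'$ in $A,B$ such that $\psi=v_2wu_1$ and $\psi'=v_1w'u_2$ do not vanish at $x$. The product
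\[
\psi\psi'=\tr\big(w(AB-P)w'(P-BA)\big)
\]
is an invariant function on $\cT_r$. Where it is non-zero, $AB-P$ and $P-BA$ have rank one, so $\cZ_r\to\cT_r$ is a principal $(\C^*)^2$-bundle. The diagonal $\C^*$ acts as the center of $\GL_r$, and fixing $\psi$ eliminates the remaining factor. For the last claim, apply this to any diagonal triple of defect two and use (CB1).
\end{proof}

\subsection{The covering}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Given $(A,B,C_1,C_2)$, put
\[
P=a^{-1}C_1BA=a^{-1}ABC_2^{-1}.
\]
This identifies $\Rep_a(C,T)$ with the fiber of $(\det A,\det B,\det P)$ over $(1,1,a^{-r})$ in $\cT_r\git\GL_r$. Let $W$ be the fiber of the same functions in $\cT^{\rm sym}_r$.

On the sphere, normalize $M_\infty=\sigma$, whose centralizer in $\SL_r$ is $\mathrm{SO}_r$. Write $M_0=A\sigma$, $M_1=aP\sigma$ and $M_\lambda=B\sigma$, with $A,B,P$ symmetric. The relation becomes $M_t=aP(BA)^{-1}$. So $M_t\in\mathcal C_a$ means $\rk(P-BA)\le1$, which by transposition also gives $\rk(P-AB)\le1$. Formula \eqref{eq:Phi} returns the same triple $(A,B,P)$. By Proposition~\ref{prop:sym}, $\Pt$ is therefore the natural map
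\[
W\git\mathrm{SO}_r\longrightarrow W\git\mathrm O_r ,
\]
which is the quotient by $\St$. For odd $r$ we have $\mathrm O_r=\mathrm{SO}_r\times\{\pm I\}$, so it is an isomorphism.

Let $r$ be even. Over an irreducible representation, all points of $W$ have stabilizer $\{\pm I\}\subset\mathrm{SO}_r$. They form one closed $\mathrm O_r$-orbit, which splits into two closed $\mathrm{SO}_r$-orbits. A reducible representation has a summand of rank one, by Lemma~\ref{lem:defect}. By Proposition~\ref{prop:sym} in size $r-1$, it is the image of a symmetric triple with diagonal blocks of sizes $1$ and $r-1$. This triple is fixed by $\diag(-1,1,\dots,1)$, so there is a single preimage.

An irreducible representation has non-scalar local monodromies, by Lemma~\ref{lem:defect}. By \eqref{eq:h}, it is a smooth point at which the dimension is $4r-4$. Rescaling $A$ and $B$, we see that irreducible triples of invertible matrices of size $r_0$, with prescribed
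\[
q=\det P/\det(AB),
\]
depend on $4r_0-2$ parameters. This is also true for $r_0=1$. By Lemma~\ref{lem:defect}, the reducible locus of $\Rep_a(C,T)$ has dimension at most
\[
\max_{1\le r_0<r}\big(4r_0-2+2(r-r_0)-2\big)=4r-6 .
\]
On the other hand, $\Rep_a(C,T)$ is cut out by three equations in an irreducible variety of dimension $4r-1$, so its components have dimension at least $4r-4$. It is not empty, since it contains diagonal representations. Hence the irreducible locus is non-empty and dense.

The factor $2$ arises as in \cite[Proposition 4.4]{LR}: the integrand of \eqref{eq:AB} commutes with pullback, and $\deg\pi=2$.
\end{proof}

\subsection{The singular locus}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The decomposition is Lemma~\ref{lem:defect}. Take $x$ and $\psi$ as in Lemma~\ref{lem:slice}. Near $\rho$, the space $\Rep_a(C,T)$ is the fiber through $x$ of
\[
F=(\det A,\det B,\psi,q)\colon\ (\cN_r,x)\longrightarrow\C^4 .
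\]
By (CB2), $(\cN_r,x)$ is the product of $\prod_j\cQ_{m_j}$ and of the smooth stratum $\C^{4r_0+2s}$ of points of the same type as $x$. We claim that $F$ restricts to a submersion on this stratum. The inverse function theorem then allows us to take the components of $F$ as four of the coordinates of the smooth factor, which gives the local model.

There are three actions of $\C^*$ preserving the stratum and the function $q$: scale $(A,v_1,v_2)$, scale $(B,v_1,v_2)$, or act on $(u_1,v_1)$ as in Lemma~\ref{lem:slice}. They move $\det A$, $\det B$ and $\psi$ independently. So it suffices to find an arc in the stratum along which $dq\ne0$.

The function $q$ depends only on the triple of $\rho_0$. If $r_0=1$, vary $P$. Otherwise, deform the pseudo-reflections $K_1=P(BA)^{-1}$ and $K_2=P^{-1}AB$ of this triple into pseudo-reflections of determinants $q+\epsilon$ and $(q+\epsilon)^{-1}$. The relation $AB=K_1BAK_2$ remains an equation with values in $\SL_{r_0}$. By Section~\ref{sec:weil}, we can restore it, holomorphically in $\epsilon$, by moving $A$ and $B$ and conjugating the $K_i$. This is the required arc.

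If $s=0$, the model is smooth. If $s>0$, perturbing the rank one summands shows that $\rho$ is a limit of points with all $m_j=1$. These are singular because $\cQ_1$ is, and so $\rho$ is singular.
\end{proof}

\section{Geometric description of a stable parabolic bundle}\label{sec:geom}

Given $(E,\ell,H)$, let $E^+\supset E$ be the sheaf of sections with at most a simple pole at $t_1$, in the direction $\ell$. It has determinant $\cO_C(t_1)$ and carries two hyperplanes: the image $H_1$ of $E_{t_1}\to E^+_{t_1}$, and $H_2=H$. This elementary transformation is invertible.

Condition \eqref{eq:stab} says that every subbundle $0\neq F\subsetneq E$ has $\deg F\le0$, and that $\deg F=0$ implies both $\ell\not\subset F_{t_1}$ and $F_{t_2}\not\subset H$. The saturation of $F$ in $E^+$ has degree $\deg F+[\ell\subset F_{t_1}]$. By Section~\ref{sec:atiyah}, stability is thus equivalent to the following two conditions:
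\begin{enumerate}
\item[(S1)] $E^+$ is stable, that is, $E^+\cong\bE$;
\item[(S2)] no line subbundle of $\bE$ of degree zero has its fibers at $t_1$, $t_2$ inside $H_1$, $H_2$.
\end{enumerate}
Let $\P_i\cong\P^{r-1}$ be the space of hyperplanes of $\bE_{t_i}$. Let $\Sigma\subset\P_1\times\P_2$ be the locus where (S2) fails, and $U$ its complement.

\begin{Proposition}\label{prop:bun}
The locus $\Sigma$ is an irreducible hypersurface of bidegree $(r,r)$, and $\Bun^s(C,T)\cong U$. There are line bundles $\mathcal L_1,\mathcal L_2$ of degree $r$ on $\hat C=\mathrm{Pic}^0(C)$ such that $\P_i=|\mathcal L_i|$ and $\Sigma$ is the set of pairs of divisors with a common point.
\end{Proposition}

\begin{proof}
For $L\in\hat C$, stability and Riemann--Roch show that $\mathrm{Hom}(L,\bE)$ has dimension one, and that its generator vanishes nowhere. Taking the fiber at $t_i$ defines a morphism $j_i$ from $\hat C$ to the space of lines of $\bE_{t_i}$. Put $\mathcal L_i=j_i^*\cO(1)$.

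The sections of $\bE$ whose value at $t_i$ lies in $H_i$ form a semistable bundle $\bE(H_i)$ of degree zero. We have $j_i(L)\subset H_i$ exactly when $L$ maps into it. Distinct such $L$ span a direct sum. So there are at most $r$ of them, and if there are $r$, their sum is $\bE(H_i)$.

This last case does occur. Take $r$ distinct elements of $\hat C$ with product $\cO_C(t_1-t_i)$, and modify their sum at $t_i$ along a line with no zero coordinate. The subbundles of degree zero of the sum are the partial sums, so the result is stable, hence isomorphic to $\bE$. A general hyperplane pulls back under $j_i$ to a reduced divisor, so $\deg\mathcal L_i=r$. As the image of $j_i$ lies in no hyperplane, $\P_i$ is the complete linear system $|\mathcal L_i|$. This proves the last sentence of the statement.

The set $\Sigma$ is the image of a $\P^{r-2}\times\P^{r-2}$-bundle over $\hat C$, so it is closed and irreducible. For general $H_1$ we have $\bE(H_1)=L_1\oplus\dots\oplus L_r$, and this bundle agrees with $\bE$ at $t_2$. The lines $j_2(L_m)$ are thus independent, and $\Sigma$ meets $\{H_1\}\times\P_2$ in $r$ distinct hyperplanes. The same holds with the indices exchanged. Hence $\Sigma$ is a hypersurface of bidegree $(r,r)$.

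Finally, the automorphisms of $\bE$ are scalar. So $U\to\Bun^s(C,T)$ is a bijective morphism of smooth varieties, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}(1)]
The variety $U$ is affine, since $\Sigma$ is ample. The affine bundle of connections therefore has a section and is isomorphic to $T^*U$. By Suslin's theorem it is enough to show that $TU$ is stably trivial.

Let $x$ and $y$ be the classes of $\cO(1,0)$ and $\cO(0,1)$ in $K_0(U)$. The two universal divisors on $\hat C\times U$ are disjoint, so their Koszul complex is exact:
\[
0\to\cO\to\big(\mathcal L_1\boxtimes\cO(1,0)\big)\oplus\big(\mathcal L_2\boxtimes\cO(0,1)\big)\to(\mathcal L_1\otimes\mathcal L_2)\boxtimes\cO(1,1)\to0 .
\]
Restricting it to a point of $\hat C$ gives $x+y=1+xy$. Its direct image on $U$ gives $r(x+y)=2r\,xy$, because $\chi(\cO_{\hat C})=0$. Together these yield $r(x+y)=2r$. By the Euler sequence, $[TU]=r(x+y)-2=2r-2$. As $U$ is affine, $TU$ is stably trivial.
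\end{proof}

\section{Computations in coordinates}\label{sec:coord}

\subsection{The symplectic form}

For $\beta=(\beta_1,\beta_2)\in\C^2$, let
\[
\mathcal X_\beta=\big\{(h_i,\xi_i)\in(\bE_{t_i}^\vee\setminus0)\times\bE_{t_i},\ i=1,2:\ \ h_i\xi_i=\beta_i,\ \ (\ker h_1,\ker h_2)\in U\big\}\big/(\C^*)^2,
\]
where the $i$-th factor acts by $(ch_i,c^{-1}\xi_i)$. The form $\sum_id\xi_i\wedge dh_i$, in which vectors and covectors are paired, descends to $\mathcal X_\beta$. The space $\mathcal X_0$ is $T^*U$ with its canonical form. Under Serre duality, with a suitable sign convention, its point $(h_i,\xi_i)$ is the Higgs field on $\bE$ with residues $-\xi_ih_i$.

\begin{Proposition}\label{prop:model}
For $\beta=(1-\alpha_1,\alpha_2)$ there is an isomorphism of affine bundles $\Con^s_\alpha(C,T)\cong\mathcal X_\beta$, under which $\omega_C=\sum_id\xi_i\wedge dh_i$.
\end{Proposition}

\begin{proof}
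Take a local coordinate $z$ at $t_1$ and a frame $e_1,\dots,e_r$ of $E$ with $e_1(t_1)\in\ell$. Then $e_1/z,e_2,\dots,e_r$ is a frame of $E^+$. The condition that $\Res_{t_1}\nabla+\frac{\alpha_1}rI$ be supported on the first row becomes, in the new frame, the condition that it be supported on the first column. So $\alpha$-connections on $E$ correspond to logarithmic connections on $\bE$ which induce $d$ on $\cO_C(t_1)$, and whose residues act on $H_1$ and $H_2$ by $-\alpha_1/r$ and $\alpha_2/r$.

The traces of these residues are $-1$ and $0$. Writing $H_i=\ker h_i$, their traceless parts are therefore the matrices
\[
R_i=\frac{\beta_i}rI-\xi_ih_i,\qquad h_i\xi_i=\beta_i .
\]
Since $\mathrm{End}_0\bE$ has no cohomology, every such pair $(R_1,R_2)$ comes from a unique connection. This gives the isomorphism.

The elementary transformation changes neither the connection on $C\setminus T$ nor the forms $\eta$ allowed in \eqref{eq:AB}, so we may compute $\omega_C$ on $\bE$. A tangent vector $(\dot h_i,\dot\xi_i)$ changes the connection by a logarithmic form $\Theta$ with residues $\dot R_i=-\dot\xi_ih_i-\xi_i\dot h_i$. To keep the hyperplanes fixed, choose a smooth traceless endomorphism $\varphi$, holomorphic near $T$, whose values $X_i=\varphi(t_i)$ satisfy $h_iX_i=-\dot h_i$. The tangent vector is then represented by $\eta=\Theta+d_\nabla\varphi$. For a second tangent vector, marked by primes, we have on $C\setminus T$
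\[
\tr(\eta\wedge\eta')=d\tr\big(\varphi\Theta'-\varphi'\Theta+\varphi\,d_\nabla\varphi'\big).
\]
Stokes' theorem gives
\[
\omega_C(\eta,\eta')=-\sum_i\tr\big(X_i\dot R_i'-X_i'\dot R_i+X_i[R_i,X_i']\big).
\]
Dropping the index $i$, the three traces are
\[
\tr(X\dot R')=\dot h\dot\xi'+hX'X\xi,\quad
\tr(X'\dot R)=\dot h'\dot\xi+hXX'\xi,\quad
\tr(X[R,X'])=h(XX'-X'X)\xi .
\]
Hence $\omega_C(\eta,\eta')=\sum_i(\dot h_i'\dot\xi_i-\dot h_i\dot\xi_i')$, as claimed.
\end{proof}

In an affine chart $h_1=(1,z)$, $h_2=(1,w)$, write $\xi_1=(\beta_1-p\cdot z,\,p)$ and $\xi_2=(\beta_2-p'\cdot w,\,p')$. We obtain Darboux coordinates:
\begin{equation}\label{eq:darboux}
\omega_C=\sum_{j=1}^{r-1}\big(dp_j\wedge dz_j+dp'_j\wedge dw_j\big).
\end{equation}

\subsection{Lagrangian sections}

\begin{proof}[Proof of Theorem~\ref{thm:con}(2)--(4)]
Let $\cR(h_1,h_2)$ be an equation of $\Sigma$ and $m(h_1)$ a linear equation of $\Lambda$. Note that $\kappa=\beta_1-\beta_2$. The multivalued function $\Xi_m=\cR^{\alpha_2/r}m^\kappa$ is homogeneous of bidegree $(\beta_1,\beta_2)$. By Euler's identity,
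\begin{equation}\label{eq:section}
\xi_i=\frac{\partial\log\Xi_m}{\partial h_i}=\frac{\alpha_2}{r\cR}\,\frac{\partial\cR}{\partial h_i}+\frac\kappa m\,\frac{\partial m}{\partial h_i}\qquad(i=1,2)
\end{equation}
is an algebraic section of $\mathcal X_\beta$ over $\{m\ne0\}$. It is defined on all of $U$ if $\kappa=0$. Since $d\log\Xi_m$ is closed, the section is Lagrangian, and subtracting it is a symplectic isomorphism onto the corresponding part of $\mathcal X_0=\Higgs^s(C,T)$. This proves (2) and the first half of (3).

The form $\theta_m=\sum_i\xi_i\,dh_i-d\log\Xi_m$ descends to $\mathcal X_\beta$ over $\{m\neq0\}$. It satisfies $d\theta_m=\omega_C$ and $\theta_m-\theta_{m'}=\kappa\,d\log(m'/m)$. Therefore
\[
[\omega_C]=\pm2\pi i\,\kappa\,c_1(\cO(1,0))\quad\text{in }H^2(\mathcal X_\beta,\C)=H^2(U,\C).
\]
As $\Sigma$ is irreducible, the kernel of $H^2(\P_1\times\P_2,\C)\to H^2(U,\C)$ is spanned by its class $(r,r)$. So $c_1(\cO(1,0))\ne0$ on $U$. If $\kappa\ne0$, then neither $\omega_C$ nor its pullback by a global section is exact. The form on $T^*U$ is exact, and (3) follows.

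By the same formula, the group of periods of $\omega_C$ is $2\pi i\kappa e\Z$, for an integer $e\ne0$ independent of $\alpha$. A symplectic isomorphism thus forces $\kappa'=\pm\kappa$. Conversely, translation by $\frac cr\,d\log\cR$ identifies $\mathcal X_{(\beta_1,\beta_2)}$ symplectically with $\mathcal X_{(\beta_1+c,\beta_2+c)}$, which settles the case $\kappa'=\kappa$. Since $\mathcal L_1$ and $\mathcal L_2$ have the same positive degree, some involution $L\mapsto L_0\otimes L^{-1}$ of $\hat C$ exchanges them. By Proposition~\ref{prop:bun}, it induces an automorphism of $\P_1\times\P_2$ which swaps the factors and preserves $\Sigma$. This identifies $\mathcal X_{(\beta_1,\beta_2)}$ with $\mathcal X_{(\beta_2,\beta_1)}$, and settles the case $\kappa'=-\kappa$.
\end{proof}

\subsection{The map over stable bundles}

\begin{proof}[Proof of Theorem~\ref{thm:con}(5)]
The local monodromies are conjugate to $\exp(-2\pi i\Res\nabla)$, so they lie in $\mathcal C_a$ and $\mathcal C_{1/a}$. For an invariant subbundle $F$, Fuchs' relation reads
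\[
\deg F+\alpha_1\big([\ell\subset F_{t_1}]-[F_{t_2}\not\subset H]\big)=0 .
\]
As $\alpha_1\notin\Z$, both terms vanish. By \eqref{eq:stab}, $F$ is $0$ or $E$. The monodromy is thus irreducible, and $\Pt$ induces an unramified double cover of $\Con^s_\alpha(C,T)$.

The group $H_1(\Con^s_\alpha(C,T),\Z)=H_1(U,\Z)$ is generated by a small loop around $\Sigma$. Hence the only connected double cover is the one defined by $\sqrt\cR$, and it suffices to show that ours is connected.

Consider the flat isomorphism $b\colon\iota^*E\to E^\vee$ of Remark~\ref{rem:pairing}. Both sides have the same non-resonant residual eigenvalues. So $b$ extends to an isomorphism over $T$, and at $t_1$ it sends $H$ to the annihilator of $\ell$. The automorphisms of the $\SL_r$-connection are the $r$-th roots of unity, and they multiply $b$ by their squares. Thus $b$ and $e^{-2\pi i/r}b$ lie on different sheets, since $r$ is even.

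Take $E=L_1\oplus\dots\oplus L_r$ with distinct $L_j\in\hat C$. Let $\ell$ be spanned by $(1,\dots,1)$, and let $H$ be the kernel of $(y_1,\dots,y_r)$ with all $y_j\ne0$. These parabolic bundles are stable. As $\iota^*L_j\cong L_j^{-1}$, the isomorphism $b$ is diagonal. The condition at $t_1$ gives $b=c\diag(y_j)$ in suitable fixed bases, and $\det b=1$ says that $c^ry_1\cdots y_r$ is constant. Let $y_1$ turn once around $0$, and lift this loop by a section of the affine bundle. Then $b$ is multiplied by $e^{-2\pi i/r}$, so the sheets are exchanged.
\end{proof}

\section{Dominant pullback maps}\label{sec:other}

We keep the notation of Section~\ref{sec:setup}, and put $N=\dim\g$.

\subsection{Two lemmas on simple Lie algebras}

For automorphisms of finite order, estimates like the next one belong to Vinberg's theory \cite{Vi}. We need arbitrary automorphisms.

\begin{Lemma}\label{lem:eps}
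For $\gamma\in\Aut(\g)$ and $e\ge1$, put $\varepsilon(\gamma,e)=\dim\g^{\gamma^e}-e\dim\g^\gamma$. Then
\[
\varepsilon(\gamma,e)\le\lfloor e/2\rfloor\,k .
\]
If $e$ is even and equality holds, then $e=2$ and $\gamma$ is a Chevalley involution.
\end{Lemma}

\begin{proof}
We have $\varepsilon(\gamma,e)=\sum_\zeta f(\zeta)$, where $\zeta$ runs over the $e$-th roots of unity other than $1$, and $f(\zeta)=\dim\ker(\gamma-\zeta)-\dim\g^\gamma$. The variety
\[
I_\zeta=\{(\gamma',v):\ \gamma'\text{ is $G$-conjugate to }\gamma,\ v\in\g,\ \gamma'v=\zeta v\}
\]
has dimension $N+f(\zeta)$. Let $\mathfrak t$ be a Cartan subalgebra, and map $I_\zeta$ to $\g\git G$, which is the quotient of $\mathfrak t$ by the Weyl group. A fiber of $\g\to\g\git G$ is a finite union of orbits \cite{Ko}. For a given $v$, the possible $\gamma'$ lie in one coset of the stabilizer of $v$ in $\Aut(\g)$. So the fibers of $I_\zeta\to\g\git G$ have dimension at most $N$, and the image has dimension at least $f(\zeta)$.

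If $\gamma'v=\zeta v$, the same holds for the semisimple part $v_s$, which we may assume to lie in $\mathfrak t$. Conjugate elements of $\mathfrak t$ are conjugate under the Weyl group, so $wv_s=\zeta v_s$ for some automorphism $w$ of the root system. Hence $f(\zeta)\le\max_w\dim\ker(w-\zeta)$. Each $w$ is a real transformation, so $f(\zeta)\le k/2$ for non-real $\zeta$, while $f(-1)\le k$. Summing gives the inequality.

Suppose that equality holds with $e$ even. Then $f(-1)=k$, so $I_{-1}$ dominates $\g\git G$. We can thus choose $(\gamma',v)$ with $v\in\mathfrak t$ regular and outside $\ker(w+1)$ for all $w\ne-1$. Then $\gamma'$ preserves the centralizer $\mathfrak t$ of $v$, and acts on it by $-1$. So $\gamma$ is a Chevalley involution. In that case $f(\zeta)<0$ for non-real $\zeta$, and equality forces $e=2$.
\end{proof}

\begin{Lemma}\label{lem:min}
If $1\ne\gamma\in G$, then $\delta(\gamma)\ge2k$. Equality holds only for the elements {\rm(A)}, {\rm(B)} and {\rm(C)} of Theorem~\ref{thm:class}.
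\end{Lemma}

\begin{proof}
This is read off from standard tables. A non-trivial unipotent class has at least the dimension of the minimal nilpotent orbit, with equality only for the minimal class \cite{CM}. For a semisimple $\gamma$, $\delta(\gamma)$ is the number of roots which are non-trivial on $\gamma$. The other roots lie in a maximal closed subsystem, and these subsystems are listed in \cite{BdS}. We obtain:
\[
\begin{array}{c|c|c}
\text{type}&\text{minimal orbit}&\text{roots outside a maximal subsystem}\\\hline
A_k&2k&2j(k+1-j),\quad1\le j\le k\\
B_k,\ k\ge2&4k-4&2j(2k+1-2j),\quad1\le j\le k\\
C_k,\ k\ge3&2k&4j(k-j),\ 1\le j<k,\quad\text{or }k(k+1)\\
D_k,\ k\ge4&4k-6&4j(k-j),\ 1\le j<k,\quad\text{or }k(k-1)\\
G_2,F_4,E_6,E_7,E_8&6,16,22,34,58&\text{at least }6,16,32,54,112
\end{array}
\]
All entries are at least $2k$. In the middle column, equality gives the transvections in types $A_k$ and $C_k$, including $C_2=B_2$. In the last column it gives the semisimple pseudo-reflections in type $A_k$ (for $j=1,k$) and the reflections in type $B_k$ (for $j=k$). Finally, if $\gamma$ is neither semisimple nor unipotent, then $\delta(\gamma)>\delta(\gamma_s)\geq 2k$.
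\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $e_y$ be the ramification index at $y\in Y$, and $x(y)$ the image of $y$. The local monodromy at $y$ is conjugate to $\gamma_{x(y)}^{e_y}$. Put $\varepsilon_y=\varepsilon(\gamma_{x(y)},e_y)$, and let
\[
\varrho=\sum_y(e_y-1)=2g_Y-2-d(2g_X-2)
\]
be the total ramification. Formula \eqref{eq:h} gives $dh_X-h_Y=\sum_y\varepsilon_y$. Dominance implies $h_X\ge h_Y$, so by Lemma~\ref{lem:eps}
\begin{equation}\label{eq:key}
(d-1)h_Y\ \le\ \sum_y\varepsilon_y\ \le\ k\sum_y\lfloor e_y/2\rfloor\ \le\ k\varrho .
\end{equation}

\emph{Genus zero.} Here $\varrho=2d-2$, so $h_Y\le2k$.

\emph{Genus at least two.} Put $m=2g_Y-2\ge2$. We have $h_Y\ge mN\ge3mk$ and $\varrho\le m+2d$. Then \eqref{eq:key} gives $m(3d-4)\le2d$. This forces $d=m=2$ and equality throughout. Hence $X=\P^1$, $n=0$ and $N=3k$, that is, $\g=\mathfrak{sl}_2$.

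\emph{Genus one.} As $h_Y>0$, we have $n\ge1$ and $\varrho>0$. So $X=\P^1$ and $\varrho=2d$. Lemma~\ref{lem:min} gives $h_Y\ge2kn$, and then \eqref{eq:key} gives $(d-1)n\le d$.

If $n\ge2$, then $n=d=2$, $h_Y=4k$, and equality holds in \eqref{eq:key}. By Lemma~\ref{lem:eps}, the monodromies at the four branch points are Chevalley involutions. The poles are therefore unramified, so they form one fiber. Lemma~\ref{lem:min} gives the list in (3).

Now let $n=1$. We show that $d=2$. Let $x_0$ be the image of the pole, and let $x_1,\dots,x_s$ be the other points with $\gamma_x\ne1$. Every point over $x_0,\dots,x_s$, except possibly the pole, is ramified. So the fiber over $x_0$ contributes at least $\lfloor d/2\rfloor$ to $\varrho=2d$, and each of the others at least $\lceil d/2\rceil$. In particular $s\le3$.

Suppose that $s\le2$. Since $\varepsilon(1,e)\le0$, \eqref{eq:key} and Lemma~\ref{lem:eps} give $2k(d-1)\le3k\lfloor d/2\rfloor$. Thus $d=2$ or $d=4$. If $d=4$, equality holds, and Lemma~\ref{lem:eps} shows that the fiber over $x_0$ consists of two points of index $2$. They have conjugate monodromies, which contradicts $n=1$.

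Suppose that $s=3$. Then $d$ is even, each of the four fibers has $d/2$ points, and there is no other branch point. The fibers over $x_1,x_2,x_3$ have type $(2,\dots,2)$. The fiber over $x_0$ has type $(2,\dots,2)$ or $(1,3,2,\dots,2)$. In the first case all its points are poles, so $d=2$. In the second case the pole is the unramified point, so $\gamma_{x_0}$ has order $3$ and no index $2$ occurs. Then $d=4$, and the monodromy of the covering expresses a $3$-cycle of $S_4$ as a product of double transpositions. This is impossible.

So $d=2$, and the pole is a ramification point with $\gamma_{x_0}^2\ne1$. There $\varepsilon_y<k$, and \eqref{eq:key} gives $h_Y<4k$.

\emph{The three series occur.} For (A) this follows from Theorem~\ref{thm:cover}, since small deformations of an adjoint representation lift to $\SL_r$.

For (B) and (C), let $\Gamma$ be $\mathrm O_{2k+1}$ or $\mathrm{Sp}_{2k}$. Let $J$ be the matrix of its bilinear form, with $J^\top=\tau J$ and $\tau=\pm1$. Consider irreducible quadruples in $\Gamma$ with $AB=C_1BAC_2$, where the $C_i$ are reflections or transvections, respectively. Such quadruples exist. Take $B=I$ and $A$ with distinct eigenvalues. Take $C_1$ along a vector with no zero coordinate in an eigenbasis of $A$, non-isotropic in the orthogonal case, and put $C_2=A^{-1}C_1^{-1}A$. By Schur's lemma, an irreducible quadruple fixes no non-zero vector of $\g$.

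For any such quadruple put $P=C_1BA$. By Proposition~\ref{prop:sym}, the irreducible triple $(A,B,P)$ is conjugate to a symmetric one. So there is an invertible symmetric $S$ with $SZS^{-1}=Z^\top=JZ^{-1}J^{-1}$ for $Z=A,B,P$. The matrix $M=J^{-1}S$ conjugates $A$, $B$ and $P$ to their inverses. Hence $M^2$ is scalar, and we scale $S$ so that $M^2=\tau I$. Then $M^\top JM=\tau SM=\tau JM^2=J$, so $M\in\Gamma$. The matrices
\[
(M_0,M_1,M_t,M_\lambda,M_\infty)=(\tau AM,\ PM,\ C_1,\ \tau BM,\ M)
\]
have product $I$ and satisfy $M_i^2=\tau I$ for $i\ne t$. Formula \eqref{eq:Phi} sends them to the given quadruple.

The matrix $M$ is unique up to sign, so it can be chosen holomorphically for nearby quadruples. The conjugacy classes of the $M_i$ with $i\ne t$ are locally constant, because these matrices have finite order. Small deformations of the adjoint representation lift to $\Gamma$. Thus the pullback $\Def(\rho)\to\Def(\rho_Y)$ has a local section, and it is dominant.
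\end{proof}

\end{document}
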